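\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[a4paper,width=17cm,height=23cm,centering]{geometry}
\allowdisplaybreaks
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eq}[1]{~(\ref{eq:#1})}
\newcommand{\SUL}{{\rm SU}(2)_L}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\gDM}{g_{\cal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gE}{\gamma_{\rm E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf Weak corrections to Minimal Dark Matter\\[1ex] annihilations through bound states}

\bigskip\bigskip
{\large\bf Abstract}
\begin{quote}
Heavy weak multiplets annihilate largely by first forming bound states.
This channel is missing from the recent one-loop computation of Minimal Dark Matter annihilations.
We derive the complete ${\cal O}(\alpha_2)$ correction to the formation, break-up and transition rates
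in the $\SUL$-invariant limit, for every Majorana multiplet and every level, to all orders in $\alpha_2/v$.
The result involves only one-dimensional sums and integrals.
It contains a $\pi^2$-enhanced term that suppresses the transitions in which the isospin decreases.
At threshold, the four main formation rates of the quintuplet go down by $6\%$ to $13\%$.
\end{quote}
\end{center}
\tableofcontents

\section{Introduction}
Minimal Dark Matter~\cite{MDM} extends the Standard Model (SM) by a single weak multiplet ${\cal X}$ of dimension $n$.
We consider Majorana fermions with odd $n$ and zero hypercharge,
\beq {\cal L}={\cal L}_{\rm SM}+\tfrac12\bar{\cal X}(i\gamma^\mu D_\mu-M){\cal X}.\eeq
The Dark Matter (DM) abundance then determines the mass $M$, with an accuracy set by our knowledge of the annihilation rate.
This rate has two parts: direct annihilations, enhanced by the Sommerfeld effect~\cite{Somm},
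and the radiative formation of bound states that annihilate later~\cite{MRSS,HP,Bottaro}.

Buttazzo, Duch, Giardino and Strumia~\cite{BDGS} computed the one-loop weak corrections to the first part.
The second part is important for $n\ge5$: it moves the thermal mass of the quintuplet from about 8 to about 14~TeV.
Its weak corrections are identified in~\cite{BDGS} as the obstacle to a next-to-leading order (NLO) prediction.
Here we compute them, in the $\SUL$-invariant limit that is also used in~\cite{BDGS} for the annihilation cross sections.

Two groups of earlier results are close to ours.
First, corrections to the emitted radiation are encoded in a correlator of electric fields.
This is known at NLO for Abelian theories~\cite{Abelian},
for transitions between a singlet and an adjoint~\cite{EJ,BGSV,BMSY,SY,BPSV},
and for sources that keep their representation~\cite{BLLM,BPSV}.
These results do not cover the transition from total isospin 5 to 3, which is the largest one for the quintuplet,
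and do not contain the Higgs.
Second, one-loop potentials have been used to correct quarkonium levels, Green functions and photon transitions~\cite{TY,BKS,top,SSV},
and DM Sommerfeld factors~\cite{BSU,Urban}.
NLO uncertainties on the thermal masses were estimated in~\cite{BR}.
Bound-state formation needs the overlap of a bound and a scattering state that feel two different one-loop potentials.
We are not aware of a previous computation of this correction, which is of the same order as the correction to the radiation.

Our new results are the electric correlator for arbitrary initial and final isospin with the SM field content,
and the NLO overlap for an arbitrary level and velocity.
Together with~\cite{BDGS}, they give all rates that enter the relic abundance at relative order $\alpha_2$ in the symmetric limit.

Section~\ref{sec:rates} states the corrected rates.
Section~\ref{sec:rad} derives the correction to the radiation, and section~\ref{sec:wave} the correction to the wave functions.
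In section~\ref{sec:res} we evaluate them for $n=5$ and $n=7$.
Section~\ref{sec:concl} contains our conclusions.

\section{Bound-state rates in the SU(2)$_L$-invariant limit}\label{sec:rates}
We count the relative velocity as $v\sim\alpha_2$, at fixed $n$, and keep all orders in $\alpha_2/v$.
The temperature $T$ is taken to be at most of the order of the binding energies, $T\lesssim M\alpha_2^2$,
and SM masses are neglected. $M$ is the pole mass and $\alpha_2(\bar\mu)$ is the SM $\overline{\rm MS}$ coupling.

A DM pair at distance $\vec r$ is described by the multipole Hamiltonian~\cite{pNRQCD,BBQV}
\beq\label{eq:H}
{\cal H}=\frac{\vec p^{\,2}}{M}+V(r)+g_2T_+^aA_0^a-\frac{g_2}{2}T_-^a\,\vec r\cdot\vec E^a,
\qquad T^a_\pm=T_1^a\pm T_2^a ,\eeq
with the fields evaluated at the center of mass.
We label the total isospin by its dimension $I$, with Casimir $C_I=(I^2-1)/4$.
At one loop the potential is still proportional to $T_1\cdot T_2$~\cite{static,Urban}:
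\beq
V_I=-\frac{\lambda_I\alpha_2}{r}\Big[1+\frac{\alpha_2}{4\pi}\big(a_1+2\beta_2\ln(\bar\mu re^{\gE})\big)\Big],\qquad
\lambda_I=\frac{2n^2-1-I^2}{8}.\eeq
Vectors, $n_L=12$ fermion doublets and the Higgs give
$\beta_2=\frac{22}3-\frac{n_L}{3}-\frac16=\frac{19}6$ and $a_1=\frac{62}{9}-\frac{5n_L}{9}-\frac49=-\frac29$.
We shorten this to
\beq\label{eq:V}
MV_I=-\frac{2\kappa_I}{r}\big[1+\eps\ln(\hat\mu re^{\gE})\big],\qquad
\kappa_I=\frac{\lambda_I\alpha_2M}{2},\qquad\eps=\frac{\beta_2\alpha_2}{2\pi},\qquad\hat\mu=\bar\mu\,e^{-2/57}.\eeq

A scattering state with isospin $I_i$, momentum $p=Mv/2$ and angular momentum $\ell'$ can be captured into a level
$B=(N,\ell,I_f)$ with $I_f=I_i\pm2$ and $\ell=\ell'\pm1$.
The spin $S$ is conserved, and Fermi statistics requires $(I_f-1)/2+\ell+S$ to be even.
The binding energy is $E_B=k^2/M$ and the radiated energy is $\omega=(p^2+k^2)/M$.
We find that the cross section, averaged over the $\gDM=2n$ components, is
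\beq\label{eq:main}
\sigma_Bv\big|_{\rm NLO}=\frac{8\pi\alpha_2(2S+1)B_{if}}{3\gDM^2\,p^2}\;\omega^3
\sum_{\ell'=\ell\pm1}\max(\ell,\ell')\,D_{\ell'}^2\;\big[1+n_{\rm B}(\omega)\big]\,(1+\delta_{\rm rad}).\eeq
Here $n_{\rm B}$ ($n_{\rm F}$) is the Bose (Fermi) distribution. In terms of the isospin projectors $\Pi$, the group factor is~\cite{BDGS}
\beq B_{if}=\Tr(\Pi_iT_-^a\Pi_fT_-^a)=\frac{\bar I(4n^2-\bar I^2)}{8},\qquad\bar I=\frac{I_i+I_f}{2}.\eeq
The overlap is
\beq D_{\ell'}=\int_0^\infty dr\;r\,u_B(r)\,u_{p\ell'}(r),\eeq
where the reduced radial function $u_B$ has unit norm and $u_{p\ell'}$ has unit amplitude at infinity.
With Coulomb wave functions and $\delta_{\rm rad}=0$, eq.\eq{main} is the known tree-level dipole rate~\cite{MRSS,HP,BBQV}.

There are two corrections. The first one does not depend on the level, nor on $n$:
\beq\label{eq:rad}
\delta_{\rm rad}=\frac{\alpha_2}{\pi}\bigg[\frac{\beta_2}{4}\ln\frac{\bar\mu^2}{4\omega^2}
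+\frac{583-20n_L}{72}-\frac{\pi^2}{3}+\pi^2\Delta\bigg]+\delta_T,\qquad
\Delta\equiv\frac{C_f-C_i}{2}=\frac{I_f^2-I_i^2}{8}.\eeq
Its thermal part includes scatterings on the plasma and is the same for all isospin channels:
\begin{align}
\delta_T=\frac{2\alpha_2}{\pi\omega^3}\,{\rm P}\!\!\int_0^\infty\! dq\,\bigg\{&
\frac{n_L}{2}n_{\rm F}(q)\Big[X+\frac{\omega^2}{2}R-q\omega\Big]+\frac12n_{\rm B}(q)\,X\nonumber\\
&+2n_{\rm B}(q)\Big[X+2\omega^2R-q\omega+\frac{\omega^4}{q}
\Big(\frac{\ln(1+q/\omega)}{q+\omega}-\frac{\ln|1-q/\omega|}{q-\omega}\Big)\Big]\bigg\},\label{eq:T}
\end{align}
where $R=\ln|(q+\omega)/(q-\omega)|$ and $X=q^2R+q\omega\ln|1-q^2/\omega^2|$.
For $T\ll\omega$ one has $\delta_T\simeq23\pi^3\alpha_2T^4/45\omega^4$.

The second correction arises because $k$ and $D_{\ell'}$ must be computed to first order in $\eps$.
They are given in eq.\eq{k} and eq.\eq{D}.
We denote by $\delta_{\rm wave}$ the resulting relative change of $\omega^3\sum_{\ell'}\max(\ell,\ell')D_{\ell'}^2$ at fixed $p$.
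The potential and the product $\alpha_2(1+\delta_{\rm rad})$ are separately independent of $\bar\mu$ at this order,
so a different scale can be used in each.

The same ingredients give the other rates. For a level with $g_B=I(2S+1)(2\ell+1)$ states,
\begin{align}
\Gamma_{B'\to B}&=\frac{\alpha_2B_{if}}{3I_i}\,\frac{\max(\ell,\ell')}{2\ell'+1}\,\omega^3D_{BB'}^2\,[1+n_{\rm B}(\omega)](1+\delta_{\rm rad}),\\
\Gamma_B^{\rm break}&=\frac{\gDM^2}{2g_B}\Big(\frac{MT}{4\pi}\Big)^{3/2}e^{-E_B/T}\langle\sigma_Bv\rangle,\qquad
\Gamma_B^{\rm ann}=\frac{\gDM^2}{2g_B}\,|\psi_B(0)|^2\,\sigma v_I .
\end{align}
Upward transitions follow from detailed balance.
Here $\sigma v_I$ is the one-loop $s$-wave cross section of~\cite{BDGS}, without the Sommerfeld terms,
$|\psi_B(0)|^2$ is given in eq.\eq{origin}, and $D_{BB'}$ follows from eq.\eq{BB}.
The Boltzmann equation involves~\cite{network}
\beq\label{eq:eff}
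\langle\sigma v\rangle_{\rm eff}=\sum_I\langle S_0(\kappa_I/p)\rangle\,\sigma v_I+\sum_B\langle\sigma_Bv\rangle P_B,\qquad
P_B=\frac{\Gamma_B^{\rm ann}+\sum_{B'}\Gamma_{B\to B'}P_{B'}}{\Gamma_B^{\rm ann}+\Gamma_B^{\rm break}+\sum_{B'}\Gamma_{B\to B'}},\eeq
with the $s$-wave Sommerfeld factor $S_0$ of eq.\eq{Sigma}. Every entry of eq.\eq{eff} is thus known at NLO.

\section{Corrections to the radiation}\label{sec:rad}
We first show that eq.\eq{H} needs no further term at NLO. We then determine how the radiation depends on the isospin of the pair.

\subsection{The dipole vertex}
Since $r\sim1/Mv$ and $\omega\sim Mv^2$, a coupling that is smaller than the dipole by one power of $v\sim\alpha_2$
contains one more gradient, one power of $1/M$, or one power of $\alpha_2$.

The first two options give the electric quadrupole, the magnetic dipoles, and terms linear in the total momentum.
They do not interfere with the electric dipole in a rate averaged over directions.
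Indeed, rotations and parity set to zero the correlators of $E_j$ with $B_k$ or with $D_kE_l$ at the same spatial point,
and terms linear in the total momentum average to zero.
Their squares are of relative order $v^2$, like the relativistic corrections to the potential.
Additional dipole insertions cost $\alpha_2(\omega r)^2\sim\alpha_2v^2$.

The third option is a one-loop correction to the dipole itself.
Loops at the scale $M$ cannot produce it, because the dipole comes from expanding the minimal coupling, which gauge invariance protects.
At the scale $1/r$ the two particles can be treated as static, and loops on one line are scaleless.
In Coulomb gauge, what remains at order $g_2^3$ are the graphs with one exchange between the two lines.
If the external field is attached to a DM line, the graph is an iteration of terms already present in eq.\eq{H}.
If it is attached to the exchanged vector, the isospin factor is $\epsilon^{abc}T_1^bT_2^c$.
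The only gauge-covariant, parity-even operator of the right dimension is then
\beq g_2\alpha_2\,\epsilon^{abc}\,T_1^bT_2^c\;\vec r\cdot\vec E^a,\eeq
with a real coefficient.
Time reversal acts as $T_{1,2}^a\to-T_{1,2}^a$, $\vec E^a\to-\vec E^a$, $\vec r\to\vec r$.
The operator is odd, so its coefficient vanishes.
This extends to any representation the result of~\cite{BGSV} for the singlet-octet vertex of QCD.

\subsection{Dependence on the isospin}
The monopole term $g_2T_+^aA_0^a$ does not depend on $\vec r$ and commutes with $V$.
The golden-rule rate for the dipole term therefore factorizes into $D_{\ell'}^2$ times a correlator of two electric fields,
in which the monopole term produces temporal Wilson lines $U_i$, $U_f$ in the initial and final representations.
We define $Q^a=\Pi_fT_-^a\Pi_i$, so that $\Tr Q^{a\dagger}Q^b=\delta^{ab}B_{if}/3$. In Euclidean time the correlator is
\beq\label{eq:G}
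{\cal G}_{if}(\tau)=-\frac{g_2^2I_i}{B_{if}}\,
\frac{\big\langle\Tr\,U_i(1/T,\tau)\,Q^{a\dagger}E_j^a(\tau)\,U_f(\tau,0)\,Q^bE_j^b(0)\big\rangle}{\langle\Tr\,U_i(1/T,0)\rangle}.\eeq
Up to a fixed normalization, it is the two-sided Laplace transform in $\omega$ of $\alpha_2\omega^3(1+n_{\rm B})(1+\delta_{\rm rad})$.
This establishes the form of eq.\eq{main}.

We now show that, through order $g_2^4$ and at any temperature, ${\cal G}_{if}$ depends on the two representations only through $\Delta$,
and is a first-degree polynomial in it.
Write $T^a$ for $T_+^a$. We have $[T^a,Q^b]=i\epsilon^{abc}Q^c$, hence $[T^c,[T^c,Q^b]]=2Q^b$.
Combining this with $[T^cT^c,Q^b]=2\Delta\,Q^b$ gives
\beq\label{eq:alg}
i\epsilon^{cba}T^cQ^a=(\Delta+1)Q^b,\qquad i\epsilon^{cba}Q^aT^c=(\Delta-1)Q^b,\qquad
T^cQ^bT^c=\frac{C_f+C_i-2}{2}\,Q^b.\eeq
At order $g_2^4$ the Wilson lines supply at most two fields $A_0$.
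\begin{itemize}
\item With no field, $\langle E^aE^b\rangle\propto\delta^{ab}$ and the representations drop out of eq.\eq{G}.
\item With one field, $\langle E^aE^bA_0^c\rangle\propto\epsilon^{abc}$.
By eq.\eq{alg}, the group factor is $\Delta+1$ if the field comes from $U_f$, and $\Delta-1$ if it comes from $U_i$.
\item With two fields, all contractions are free.
The contraction of $A_0$ with $E_j$ at the same spatial point vanishes by rotational invariance, so the two $A_0$ contract with each other.
Let $K_{ff},K_{ii},K_{fi}$ be the integrals with both ends on $U_f$, both on $U_i$, and one on each.
Including the denominator of eq.\eq{G}, they combine into
\[ C_fK_{ff}+C_iK_{ii}+\frac{C_f+C_i-2}{2}K_{fi}-C_i(K_{ff}+K_{ii}+K_{fi})=\Delta\,(2K_{ff}+K_{fi})-K_{fi}.\]
\end{itemize}
This proves the claim. We only used that $Q^a$ is an isospin vector, so two known cases fix all the others.

The case $\Delta=0$ is the correlator for heavy-quark diffusion.
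For ${\rm SU}(N_c)$ with $N_f$ Dirac flavours, its relative correction in vacuum is
\beq\label{eq:input}
\frac{\alpha}{4\pi}\bigg[\frac{11N_c-2N_f}{3}\ln\frac{\bar\mu^2}{4\omega^2}+N_c\Big(\frac{149}{9}-\frac{2\pi^2}{3}\Big)-\frac{20}{9}N_f\bigg].\eeq
This is eq.~(4.2) of~\cite{BLLM}, with the $\pi^2$ term as later corrected~\cite{SY,BPSV,lattice}.
For $N_c=2$ and $N_f=n_L/2$, the thermal part of the same equation gives the first and the last term of eq.\eq{T}.

The case $\Delta=1$ is a singlet that radiates and becomes an adjoint.
By eq.~(20) of~\cite{SY}, its relative correction exceeds the previous one by $\pi\alpha N_c/2$, at any temperature.
The slope in $\Delta$ is therefore $\pi\alpha_2$.
Adding the Higgs loop, computed in appendix~\ref{app:H}, we obtain eq.\eq{rad} and eq.\eq{T}.

As a check, our argument predicts that the adjoint-adjoint correlator equals the fundamental one,
and lies halfway between those with $\Delta=\pm1$. Both facts were found by direct computation in~\cite{BPSV}.
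The slope also has a simple interpretation.
The outgoing vector feels the potential $-(1+\Delta)\alpha_2/r$ of the pair it leaves behind,
and the Coulomb factor of a relativistic particle, $1+\pi\alpha_2(1+\Delta)$, has the same dependence on $\Delta$.

\section{Corrections to the wave functions}\label{sec:wave}
We need to solve, to first order in $\eps$,
\beq\label{eq:Sch}
u''+\Big[p^2-\frac{\ell(\ell+1)}{r^2}+\frac{2\kappa}{r}\big(1+\eps\ln(\hat\mu re^{\gE})\big)\Big]u=0,\eeq
with $\kappa=\kappa_f$, $p^2=-k^2$ for the bound state and $\kappa=\kappa_i$ for the scattering state.
We write the bound state as a superposition of the functions $r^{\ell+1}e^{-sr}$.
The overlap then requires only the Laplace transform of the scattering state, which obeys a first-order equation.
Below, $H_j=\sum_{i=1}^j1/i$.

\subsection{Bound states}
We use the Sturmian basis, a standard tool for logarithmic potentials in QCD (see e.g.~\cite{top}).
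With $x=2kr$, where $k$ is the corrected binding momentum, eq.\eq{Sch} becomes
\beq\label{eq:St}
\Big[-x\partial_x^2+\frac{\ell(\ell+1)}{x}+\frac x4\Big]u=\frac{\kappa}{k}\Big[1+\eps\Big(\ln x+\gE+\ln\frac{\hat\mu}{2k}\Big)\Big]u.\eeq
The operator on the left has eigenfunctions $\phi_j=x^{\ell+1}e^{-x/2}L_j^{2\ell+1}(x)$ with eigenvalues $j+\ell+1$.
They are orthogonal with measure $dx/x$, and their squared norm is $w_j=(j+2\ell+1)!/j!$.
We differentiate the orthogonality relation of the Laguerre polynomials $L_j^b$ with respect to $b$, using $\partial_bL_j^b=\sum_{i<j}L_i^b/(j-i)$. This gives
\beq\label{eq:log}
\int_0^\infty\frac{dx}{x}\phi_j\phi_m(\ln x+\gE)=
\begin{cases}w_mH_{m+2\ell+1}&j=m,\\-w_{\min(j,m)}/|j-m|&j\ne m.\end{cases}\eeq
The level $N$ corresponds to $m=N-\ell-1$. Projecting eq.\eq{St} on $\phi_m$ gives
\beq\label{eq:k}
k=k_0\big[1+\eps(L+H_{N+\ell})\big],\qquad k_0=\frac{\kappa_f}{N},\qquad L=\ln\frac{\hat\mu}{2k_0},\eeq
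and projecting it on the other $\phi_j$ gives
\beq\label{eq:uB}
u_B=\sqrt{\frac{k}{Nw_m}}\bigg\{\Big(1-\frac\eps2\Big)\phi_m+\eps N\bigg[\sum_{j<m}\frac{\phi_j}{(m-j)^2}-\sum_{j>m}\frac{w_m}{w_j}\frac{\phi_j}{(j-m)^2}\bigg]\bigg\}.\eeq
The factor $1-\eps/2$ restores the unit norm. It follows from
$\int\phi_m^2dx=2Nw_m$, $\int\phi_m\phi_{m-1}dx=-mw_m$ and $\int\phi_m\phi_{m+1}dx=-(m+1)w_{m+1}$, all other overlaps being zero.

For $\ell=0$ one has $\phi_j\simeq w_jx$ near the origin, so that
\beq\label{eq:origin}
|\psi_B(0)|^2=\frac{k_0^3}{\pi}\bigg[1+\eps\Big(3L+H_N-1-\frac{N\pi^2}{3}+2N\sum_{j=1}^N\frac1{j^2}\Big)\bigg].\eeq
Eq.\eq{k} and eq.\eq{origin} reproduce the known quarkonium results~\cite{TY,BKS}.

\subsection{Scattering states}
In this and the next subsection $\ell$ denotes the angular momentum of the scattering state, and $\zeta=\kappa/p$ can have either sign.
Define $f_\ell(s)=\int_0^\infty dr\,e^{-sr}r^\ell u_{p\ell}(r)$.
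We multiply eq.\eq{Sch} by $r^{\ell+1}e^{-sr}$ and integrate,
using $\ln(\hat\mu re^{\gE})=-r\int_0^\infty dq\,e^{-qr}\ln(q/\hat\mu)$. The result is
\beq\label{eq:Lap}
(s^2+p^2)f_\ell'+2[(\ell+1)s-\kappa]f_\ell=2\kappa\eps\int_s^\infty ds'\,f_\ell'(s')\ln\frac{s'-s}{\hat\mu}\equiv2\kappa\eps\,\Lambda f_\ell.\eeq
The Sommerfeld factor is defined by $u_{p\ell}\simeq\sqrt{S_\ell}\,(pr)^{\ell+1}/(2\ell+1)!!$ at small $r$.
This fixes $f_\ell$ at large $s$. Setting $s=p\cot\theta$, the solution is
\beq\label{eq:f}
f_\ell=\sqrt{S_\ell}\;\frac{2^\ell\ell!\,p^{\ell+1}}{(s^2+p^2)^{\ell+1}}\,e^{-2\zeta\theta}\,[1+\eps h_\ell(\theta)],\qquad
h_\ell=-2\zeta\int_0^\theta d\theta'\,\Lambda(\theta'),\eeq
where $\Lambda$ is evaluated at $\eps=0$.
To compute it we put $s'=p\cot(\theta-\varphi)$ and $y=\sin(\theta-\varphi)/\sin\theta$.
Then $f_\ell(s')/f_\ell(s)=y^{2\ell+2}e^{2\zeta\varphi}$ and $d\ln(s'-s)=d\varphi/(y\sin\varphi)$.
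We integrate by parts above a cutoff $\varphi_0$, where $s'-s\simeq p\varphi_0/\sin^2\theta$,
and remove the cutoff by means of $\int_{\varphi_0}^\theta y\,d\varphi/\sin\varphi\simeq\ln(\sin\theta/\varphi_0)-\theta\cot\theta$. This gives
\beq\label{eq:Lambda}
\Lambda=\ln\frac{\hat\mu\sin\theta}{p}+\theta\cot\theta-\int_0^\theta\frac{d\varphi}{\sin\varphi}\big(e^{2\zeta\varphi}y^{2\ell+1}-y\big).\eeq
Exchanging the two integrations in $h_\ell$, we get
\beq\label{eq:h}
h_\ell=-2\zeta\theta\ln\frac{\hat\mu\sin\theta}{p}+2\zeta\int_0^\theta\frac{d\varphi}{\sin\varphi}\big(e^{2\zeta\varphi}Y_{2\ell+1}-Y_1\big),\qquad
Y_j=\int_\varphi^\theta d\theta'\,\frac{\sin^j(\theta'-\varphi)}{\sin^j\theta'}.\eeq
The $Y_j$ are elementary functions. From $\sin\varphi\,\partial_\theta y=1-2y\cos\varphi+y^2$ one finds
\beq
Y_0=\theta-\varphi,\qquad Y_1=Y_0\cos\varphi-\sin\varphi\ln\frac{\sin\theta}{\sin\varphi},\qquad
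Y_{j+1}=2Y_j\cos\varphi-Y_{j-1}+\frac{y^j}{j}\sin\varphi.\eeq

\subsection{Sommerfeld factors}
It remains to compute $S_\ell$.
Let $F$ and $\tilde F$ be the regular and irregular Coulomb functions, so that the Green function at coincident points is $g(r)=F(\tilde F+iF)/p$.
By variation of constants, a perturbation $\delta V$ multiplies the asymptotic amplitude of the regular solution by $1+\int dr\,M\delta V\,F\tilde F/p$.
Hence $\delta\ln S_\ell=-2\,{\rm Re}\int dr\,M\delta V\,g$. In our case
\beq
\delta\ln S_\ell\equiv\eps\Sigma_\ell=-2\eps\,\partial_\eta{\rm Re}\,J\big|_{\eta=0},\qquad
J(\eta)=2\kappa\int_0^\infty\frac{dr}{r}(\hat\mu re^{\gE})^{-\eta}g(r).\eeq
For $0<\eta<1$ the integral converges absolutely. It can be computed at energy $-k^2/M$ and continued to $k=-ip$.
At negative energy, eq.\eq{St} gives
\beq
g=\sum_{j\ge0}\frac{\phi_j^2}{2kw_j(j+\ell+1-\kappa/k)}.\eeq
We separate the value at $\kappa=0$, which is $rI_{\ell+1/2}(kr)K_{\ell+1/2}(kr)$. Its Mellin transform contributes
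\beq
J_0=\frac{2\kappa}{k}\Big(\frac{k}{\hat\mu e^{\gE}}\Big)^\eta\,
\frac{\Gamma(\ell+1-\frac\eta2)\Gamma(\frac{1-\eta}2)\Gamma(\frac\eta2)}{4\sqrt\pi\,\Gamma(\ell+1+\frac\eta2)},\qquad
2\,{\rm Re}\,J_0=\pi\zeta\big[1-\eta(L_p+H_\ell)+\cdots\big],\eeq
where $L_p=\ln(\hat\mu/2p)$. The remainder converges at $\eta=0$.
By eq.\eq{log}, and shifting $j$ by $\ell+1$, it adds to $\Sigma_\ell$ the term
\beq 2\,{\rm Re}\sum_{j>\ell}\Big(H_{j+\ell}+L_p+\frac{i\pi}2\Big)\Big(\frac{i\zeta}{j-i\zeta}-\frac{i\zeta}{j}\Big).\eeq
In terms of the digamma function $\psi$, the sum of the two parts is
\begin{align}
S_\ell&=\frac{2\pi\zeta}{1-e^{-2\pi\zeta}}\prod_{j=1}^\ell\Big(1+\frac{\zeta^2}{j^2}\Big)\,(1+\eps\Sigma_\ell),\nonumber\\
\Sigma_\ell&=\pi\zeta\big[L_p+\gE+{\rm Re}\,\psi(\ell+1+i\zeta)\big]-2\zeta^2\sum_{j>\ell}\frac{H_{j+\ell}+L_p}{j^2+\zeta^2}.\label{eq:Sigma}
\end{align}
For $\ell=0$ the same information is contained in the known NLO Green function at the origin~\cite{BKS}.

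\subsection{The overlap}
The Laguerre generating function is $\sum_jt^j\phi_j=x^{\ell+1}e^{-sr}/(1-t)^{2\ell+2}$, with $s=k(1+t)/(1-t)$.
The overlaps $G_j=\int dr\,r\,\phi_j\,u_{p\ell'}$ are therefore the Taylor coefficients of
\beq\label{eq:gen}
G(t)=\sum_jG_jt^j=\frac{(2k)^{\ell+1}}{(1-t)^{2\ell+2}}\,(-\partial_s)^{\ell+2-\ell'}f_{\ell'}(s).\eeq
The coefficients of the infinite sum in eq.\eq{uB} are the moments of an elementary function. For $j>m$,
\beq
\frac{w_m}{w_j(j-m)^2}=\int_0^1dt\,t^j\rho(t),\qquad
\rho(t)=\frac{w_m}{(2\ell)!\,t^{m+1}}\int_t^1dy\,y^m(1-y)^{2\ell}\ln\frac yt,\eeq
as one sees by integrating first over $t$.
We use this to sum the series in $u_B$, which converges in norm, and then integrate over $r$.
The last step is allowed because $s\ge k$ provides exponential damping. We obtain
\beq\label{eq:D}
D_{\ell'}=\sqrt{\frac{k}{Nw_m}}\bigg\{\Big(1-\frac\eps2\Big)G_m+\eps N\bigg[\sum_{j<m}\frac{G_j}{(m-j)^2}
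-\int_0^1dt\,\rho(t)\Big(G(t)-\sum_{j\le m}G_jt^j\Big)\bigg]\bigg\}.\eeq
The first term is evaluated with the corrected $k$, $h_{\ell'}$ and $S_{\ell'}$ of eq.s\eq{k},\eq{h} and\eq{Sigma}.
Inside the square bracket one can set $\eps=0$, which makes $G$ elementary.
Eq.\eq{D} holds for every level and velocity, and for attractive, vanishing or repulsive initial potential.

For a transition between two bound states, one uses eq.\eq{uB} twice.
Then $D_{BB'}$ results from applying the linear operation of eq.\eq{D} to both variables of
\beq\label{eq:BB}
G(t,t')=\frac{(2k)^{\ell+1}(2k')^{\ell'+1}(\ell+\ell'+3)!}{(1-t)^{2\ell+2}(1-t')^{2\ell'+2}(s+s')^{\ell+\ell'+4}},\qquad s'=k'\,\frac{1+t'}{1-t'}.\eeq

\section{Results}\label{sec:res}
We now evaluate the corrections at threshold, $p\ll k$. This limit controls the thermal average for $T\ll E_B$,
when bound states are no longer broken by the plasma.
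Only attractive initial channels survive, and they give $\sigma_Bv\propto1/v$.

For $p\to0$ one has $2\zeta\theta\to z\equiv2\kappa_i/s$ and $\varphi\to\theta(1-y)$.
Expanding the exponential in eq.\eq{Lambda} and integrating over $z$ gives
\beq\label{eq:h0}
h_\ell\to-z\Big[\ln\frac{\hat\mu}{s}-1+H_{2\ell+1}\Big]+\sum_{j\ge1}\frac{(2\ell+1)!\;z^{j+1}}{j(j+1)(j+2\ell+1)!}.\eeq
In eq.\eq{Sigma} we sum exactly up to some $1\ll j\ll\zeta$, and use the Euler--Maclaurin formula beyond:
\begin{align*}
\sum_{j>\ell}\frac{\zeta^2}{j^2+\zeta^2}&\simeq\frac{\pi\zeta}2-\ell-\frac12,\\
\sum_{j>\ell}\frac{\zeta^2H_{j+\ell}}{j^2+\zeta^2}&\simeq\Big(\frac{\pi\zeta}2+\ell+\frac12\Big)(\ln\zeta+\gE)+2\ell+\frac32-(2\ell+1)H_{2\ell+1}.
\end{align*}
The terms that grow with $\zeta$ cancel, and so does $\ln p$:
\beq\label{eq:S0}
\Sigma_\ell\to(2\ell+1)\Big[\ln\frac{\hat\mu}{2\kappa_i}-\gE+2H_{2\ell+1}-2\Big]-1.\eeq
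We write $\delta_{\rm wave}=\eps\,(2L+W)$. For each level, $W$ depends only on $a=\lambda_i/\lambda_f$.

\subsection{Ground states of any multiplet}
For the $1s$ level $\rho=(t-1-\ln t)/t$.
Inserting eq.\eq{h0} and eq.\eq{S0} in eq.\eq{D}, as detailed in appendix~\ref{app:thr}, we find
\beq\label{eq:W1s}
W_{1s}=-3\ln a+\Phi(2a)+\frac{a}{2-a}\big[\Phi'(2a)-2\big],\eeq
where
\begin{align}
\Phi(z)={}&2-3\gE+\Big(\frac13-2\ln2\Big)z+\sum_{j\ge1}\frac{12\,z^{j+1}}{j(j+1)(j+3)!}
-2\int_0^1dt\,\rho(t)\bigg[\frac{(1-t)^3}{(1+t)^5}e^{2zt/(1+t)}-1\bigg]\nonumber\\
={}&5.39044-1.89689\,z+0.205556\,z^2+0.013467\,z^3+0.001145\,z^4+0.000101\,z^5+\cdots.
\end{align}
The pole at $a=2$ reflects a zero of the tree-level amplitude.

\subsection{Quintuplet}
The quintuplet has $\lambda_I=6,5,3,0$ for $I=1,3,5,7$.
We renormalize the coupling at $\bar\mu=2\omega$ in the emission vertex and at $\bar\mu=2k_0$ in the potentials, so that $L=-2/57$.
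Table~\ref{tab:5} gives the coefficients in
\beq\label{eq:c}
\sigma_Bv=c\;\frac{\pi\,\alpha_2(2\omega)\,\alpha_2^2(2k_0)}{M^2v}\,(1+\delta_{\rm rad}+\delta_{\rm wave}).\eeq

\begin{table}[t]
\[\begin{array}{ccc|r|rrr}
\hbox{level}&I_i\to I_f&S&c&\delta_{\rm rad}&\delta_{\rm wave}&\hbox{total}\\ \hline
1s&3\to1&0&130&-8.4&+1.8&-6.6\\
1s&1\to3&1&87.8&+11.3&-3.6&+7.8\\
1s&5\to3&1&649&-18.3&+5.5&-12.8\\
1s&3\to5&0&1.33&+21.2&-13.7&+7.5\\ \hline
2s&3\to1&0&14.2&-8.4&+10.4&+2.0\\
2s&1\to3&1&9.77&+11.3&-2.9&+8.4\\ \hline
2p&3\to1&1&270&-8.4&+2.3&-6.1\\
2p&1\to3&0&4.96&+11.3&-3.9&+7.4\\
2p&5\to3&0&264&-18.3&+7.1&-11.2\\
2p&3\to5&1&0.38&+21.2&+6.2&+27.4
\end{array}\]
\caption{\em Formation of quintuplet bound states at threshold and $T=0$, as defined in eq.\eq{c}.
The corrections are in units of $\alpha_2/\pi\approx1\%$.
The $2s$ channels $5\to3$ and $3\to5$ are not shown: they lie next to zeros of the tree-level amplitude,
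with $c=0.38$ and $0.0015$, so a relative correction is not informative.\label{tab:5}}
\end{table}

The transitions $3\to1$ and $5\to3$ into $1s$ and $2p$ make up $92\%$ of the tree-level rate into $N\le2$.
All four lower the isospin, so the term $\pi^2\Delta$ suppresses them.
The wave-function correction compensates between $20\%$ and $40\%$ of $\delta_{\rm rad}$ in these channels, and cannot be omitted.
Summing over $N\le2$ with a common $\alpha_2\approx0.032$,
\beq \frac{\sum_B\sigma_Bv|_{\rm NLO}}{\sum_B\sigma_Bv|_{\rm tree}}\approx1-9\,\frac{\alpha_2}{\pi}\approx0.91 .\eeq

For $M\approx14$~TeV the deepest levels have $k_0\approx1$~TeV, well above $M_W$, but $E_B\approx100$~GeV.
Below the electroweak transition the radiation is therefore sensitive to the vector masses.
Their effect is known at tree level~\cite{MRSS}; we have not computed how they modify $\delta_{\rm rad}$.
We also have not solved the Boltzmann equation, and we do not quote a new thermal mass.

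\subsection{Septuplet}
For $n=7$ the thermal mass is about 50~TeV~\cite{Bottaro} and the deepest levels have $E_B\sim1$~TeV,
so neglecting the vector masses is a better approximation.
Here $\lambda_I=12,11,9,6$ for $I=1,3,5,7$.
With the scales of eq.\eq{c}, eq.\eq{rad} and eq.\eq{W1s} give, for the $1s$ levels that annihilate at tree level,
\beq\begin{array}{c|ccccc}
I_i\to I_f&3\to1&1\to3&5\to3&3\to5&7\to5\\ \hline
(\delta_{\rm rad}+\delta_{\rm wave})\,\pi/\alpha_2&-7.8&+9.4&-16.2&+17.3&-23.7
\end{array}\eeq
Relativistic corrections, of relative order $(\lambda_I\alpha_2)^2$, are beyond NLO.
They grow as $n^4$, however, and can compete numerically with these values for large multiplets.

\section{Conclusions}\label{sec:concl}
We extended the one-loop computation of Minimal Dark Matter annihilations to those that proceed through bound states.
The dipole vertex receives no correction at this order, and the rate factorizes as in eq.\eq{main}.
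The correction to the radiation, eq.\eq{rad}, is linear in the change of the Casimir of the pair.
The correction to the overlap, eq.\eq{D}, holds for any level and velocity.
With the annihilation cross sections of~\cite{BDGS}, every rate in the effective cross section of eq.\eq{eff}
is now available at NLO in the $\SUL$-invariant limit.

At threshold we found the following.
\begin{enumerate}
\item[5)] The main formation rates of the quintuplet decrease by $6\%$ to $13\%$, and the sum over $N\le2$ by $9\%$.
This is comparable to the correction to its direct annihilations.
\item[7)] The formation rates of the annihilating ground states of the septuplet change by amounts between $-24\%$ and $+17\%$.
\end{enumerate}
A percent-level thermal mass for the quintuplet further requires the vector masses in $\delta_{\rm rad}$,
and the resummation of plasma screening at $T\gg E_B$. Both lie outside the limit studied here.

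\appendix
\section{Details of the computation}
\subsection{The Higgs loop}\label{app:H}
At this order matter fields enter only through the vector self-energy, so their contribution does not depend on the isospin channel.

In vacuum they multiply the propagator by $1+(\alpha_2/4\pi)\,b\,[\ln(-q^2/\bar\mu^2)-b']$.
The fermions have $(b,b')=(n_L/3,5/3)$ and the Higgs has $(b,b')=(1/6,8/3)$; these values also give the matter terms in $\beta_2$ and $a_1$.
We generate the logarithm from
\[(-q^2)^{\eta-1}=\frac{\sin\pi\eta}{\pi}\int_0^\infty\frac{dm_V^2\,(m_V^2)^{\eta-1}}{m_V^2-q^2}.\]
Dipole emission of a vector with mass $m_V$ and momentum $\vec q$ is proportional to $|\vec q\,|(3\omega^2-\vec q^{\;2})$.
Relative to the massless case this is $\sqrt{1-x}\,(1+x/2)$, with $x=m_V^2/\omega^2$.
After an integration by parts, $\ln(-q^2)$ is replaced by
\beq \ln\omega^2+\frac34\int_0^1dx\,\frac{x\ln x}{\sqrt{1-x}}=\ln4\omega^2-\frac53 .\eeq
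For fermions this reproduces the $N_f$ terms of eq.\eq{input}. For the Higgs it gives
\beq\delta_{\rm rad}^H=-\frac{\alpha_2}{4\pi}\Big[\frac16\ln\frac{\bar\mu^2}{4\omega^2}+\frac{13}{18}\Big].\eeq

At finite temperature, with Euclidean momenta $K=(k_n,\vec k)$ and $Q=(q_n,\vec q)$, the self-energy is
\beq\Pi_{\mu\nu}=\frac{g_2^2}{2}\,T\sum_{q_n}\int\frac{d^3q}{(2\pi)^3}\bigg[\frac{2\delta_{\mu\nu}}{Q^2}-\frac{(2Q-K)_\mu(2Q-K)_\nu}{Q^2(K-Q)^2}\bigg].\eeq
We project it on the electric fields as in eq.s~(3.20)--(3.24) of~\cite{BLLM}.
Terms containing $K_\mu$ or $K_\nu$ drop out, and the tadpole vanishes after integration over $\vec k$.
In a normalization where the tree-level spectral function is $\omega^3/2\pi$, what is left is $-2g_2^2\,{\rm Im}\,{\cal I}$ at $k_n\to-i\omega$, with
\beq{\cal I}=T\sum_{q_n}\int\frac{d^3q\,d^3k}{(2\pi)^6}\,\frac{q_n(q_n-k_n)}{K^2Q^2(K-Q)^2}.\eeq
The thermal part is twice the contribution of the poles $q_n=\pm iq$, each weighted by $n_{\rm B}(q)/2q$.
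The integral over $\vec k$ equals $\arctan[q/(2k_n\mp iq)]/4\pi q$.
Multiplying by the numerator and continuing, the two poles give the imaginary part
\[\frac1{8\pi}\Big[(q-\omega)\ln\frac{|q-\omega|}{\omega}-(q+\omega)\ln\frac{q+\omega}{\omega}\Big]=-\frac{X}{8\pi q}.\]
Hence ${\rm Im}\,{\cal I}|_T=-\int dq\,n_{\rm B}X/16\pi^3$.
The relative correction is $(\alpha_2/\pi\omega^3)\int dq\,n_{\rm B}X$, which is the second term of eq.\eq{T}.
As a check, the coefficient of $X$ in eq.\eq{T} is $6n_{\rm F}+\frac52n_{\rm B}$, the combination that gives the Debye mass $m_D^2=11g_2^2T^2/6$.

\subsection{Threshold overlaps}\label{app:thr}
At threshold eq.\eq{f} becomes $f_{\ell'}=\sqrt{2\pi\kappa_ip}\;z^{\ell'}s^{-\ell'-2}e^{-z}\,(1+\eps h_{\ell'}+\eps\Sigma_{\ell'}/2)$.
Thus $G_m\propto{\cal O}\,[e^{-z}(1+\eps h_{\ell'})]$, where ${\cal O}$ is a polynomial in $\vartheta=z\partial_z$.
The tree-level amplitude is proportional to ${\cal P}=e^z{\cal O}e^{-z}$. For $N\le2$,
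\[\begin{array}{c|c|c|c}
&{\cal O}&{\cal P}&\rho\\ \hline
p\to1s&4+\vartheta&4-z&(t-1-\ln t)/t\\
p\to2s&-2(4+\vartheta)^2&-2(16-9z+z^2)&(t^2-1-2\ln t)/2t^2\\
s\to2p&(2+\vartheta)(3+\vartheta)(4+\vartheta)&24-36z+12z^2-z^3&(\frac13t^3-\frac32t^2+3t-\frac{11}6-\ln t)/t\\
d\to2p&6+\vartheta&6-z&\hbox{as for }s\to2p
\end{array}\]
In the same normalization, with $\xi=2t/(1+t)$, the tree-level generating function is
\beq \hat G(t)=(1-\xi/2)^{2\ell+2}(1-\xi)^{2+\ell'-\ell}\,e^{z\xi}\,P(z-z\xi),\eeq
where $P=4-z$ for the $s$ levels and $P={\cal P}$ for $2p$.
At tree level $\omega^3D_{\ell'}^2\propto k^{1-2\ell'}e^{-2z}{\cal P}^2$ with $z=2\kappa_i/k$, which fixes the effect of the shift in eq.\eq{k}.
Collecting all terms of eq.\eq{D}, each partial wave has
\begin{align}
W={}&H_{N+\ell}\Big(1-2\ell'+2z-\frac{2z{\cal P}'}{\cal P}\Big)-1+\Sigma_{\ell'}\nonumber\\
&+\frac2{\cal P}\bigg[e^z{\cal O}\big(e^{-z}h_{\ell'}\big)+N\sum_{j<m}\frac{\hat G_j}{(m-j)^2}
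-N\int_0^1dt\,\rho\,\Big(\hat G-\sum_{j\le m}\hat G_jt^j\Big)\bigg].\label{eq:Wgen}
\end{align}
Here $\hat\mu=2k_0$, the operator ${\cal O}$ also acts on $\ln(\hat\mu/s)=\ln(z\hat\mu/2\kappa_i)$, and at the end $z=2Na$.
For $1s$ this is eq.\eq{W1s}.
Expanding $e^{z\xi}$ turns the integral into a factorially convergent series, whose coefficients involve only rational numbers, $\ln2$ and $\pi^2$.
Summing the series gives
\[\begin{array}{c|rrrrr}
W&a=3/5&5/6&1&6/5&5/3\\ \hline
p\to1s&3.539&1.224&-0.318&-2.179&-8.56\\
p\to2s&-148&6.652&1.915&-1.773&39\\
s\to2p&4.332&-94&-2.829&0.019&11.5\\
d\to2p&4.548&1.537&-0.378&-2.876&2.06
\end{array}\]
The three largest entries sit next to zeros of ${\cal P}$ and multiply tiny rates.
The partial waves are weighted as in the tree-level coefficient
\beq c=\frac{4^{\ell+2}\pi(2S+1)B_{if}\lambda_f^2}{3\gDM^2N^3w_m}\;z\,e^{-2z}\sum_{\ell'}\max(\ell,\ell')\,z^{2\ell'}{\cal P}^2 .\eeq

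\subsection{Checks}
The normalization of the continuum at threshold must match that of the highly excited levels, $|\psi_B(0)|^2\,|dN/dE_B|$.
For $N\to\infty$, eq.\eq{origin} gives the relative correction $\eps(3L+H_N-3)$ to the first factor,
and eq.\eq{k} gives $-2\eps(L+H_N-1)$ to the second.
Their sum tends to $\eps[\ln(\hat\mu/2\kappa)-\gE-1]$, in agreement with eq.\eq{S0} for $\ell=0$.

For $a=1$ the two states feel the same potential, so the length and velocity forms of the dipole must agree:
\[M\omega D_{\ell+1}=-2\int dr\,u_{p,\ell+1}\Big(\partial_r-\frac{\ell+1}r\Big)u_B,\qquad
M\omega D_{\ell-1}=-2\int dr\,u_{p,\ell-1}\Big(\partial_r+\frac{\ell}r\Big)u_B.\]
This relates the corrections to the bound and to the scattering state, which we derived by different methods.
For $1s$ at threshold it requires
\beq\frac56+\ln2-\sum_{j\ge1}\frac{6\cdot2^j}{j\,(j+3)!}=\int_0^1dt\,\rho\;(1-\xi/2)^2\,\xi(1-\xi)(1+\xi-\xi^2)\,e^{2\xi},\eeq
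and both sides equal $0.89833$.
The corresponding relations for $p\to2s$, $s\to2p$ and $d\to2p$ hold to at least four digits, the accuracy to which we summed the series.

\footnotesize
\begin{thebibliography}{99}
\bibitem{MDM} M.~Cirelli, N.~Fornengo, A.~Strumia, arXiv:hep-ph/0512090.
\bibitem{Somm} J.~Hisano, S.~Matsumoto, M.~Nagai, O.~Saito, M.~Senami, arXiv:hep-ph/0610249.
M.~Cirelli, A.~Strumia, M.~Tamburini, arXiv:0706.4071.
\bibitem{MRSS} A.~Mitridate, M.~Redi, J.~Smirnov, A.~Strumia, arXiv:1702.01141.
\bibitem{HP} J.~Harz, K.~Petraki, arXiv:1805.01200.
\bibitem{Bottaro} S.~Bottaro et al., arXiv:2107.09688.
\bibitem{BDGS} D.~Buttazzo, M.~Duch, P.P.~Giardino, A.~Strumia, `Weak corrections to Minimal Dark Matter annihilations', arXiv:2606.18335.
\bibitem{Abelian} T.~Binder, B.~Blobel, J.~Harz, K.~Mukaida, arXiv:2002.07145.
For a recent summary see S.~Biondini, S.~Vogl, arXiv:2610.03718.
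\bibitem{EJ} M.~Eidem\"uller, M.~Jamin, arXiv:hep-ph/9709419.
\bibitem{BGSV} N.~Brambilla, X.~Garcia i Tormo, J.~Soto, A.~Vairo, arXiv:hep-ph/0610143.
\bibitem{BMSY} T.~Binder, K.~Mukaida, B.~Scheihing-Hitschfeld, X.~Yao, arXiv:2107.03945.
\bibitem{SY} B.~Scheihing-Hitschfeld, X.~Yao, arXiv:2306.13127.
\bibitem{BPSV} N.~Brambilla, P.~Panayiotou, S.~S\"appi, A.~Vairo, arXiv:2505.16604.
\bibitem{BLLM} Y.~Burnier, M.~Laine, J.~Langelage, L.~Mether, arXiv:1006.0867.
\bibitem{TY} S.~Titard, F.J.~Yndur\'ain, arXiv:hep-ph/9310236.
\bibitem{BKS} M.~Beneke, Y.~Kiyo, K.~Schuller, arXiv:hep-ph/0501289.
\bibitem{top} `Top-Antitop Production and Decay at Threshold with Off-Shell Top Quarks at the LHC', arXiv:2612.46392, section~6.1.
\bibitem{SSV} J.~Segovia, S.~Steinbei{\ss}er, A.~Vairo, Phys.\ Rev.\ D 99 (2019) 074025.
\bibitem{BSU} M.~Beneke, R.~Szafron, K.~Urban, arXiv:2009.00640.
\bibitem{Urban} K.~Urban, arXiv:2108.07285.
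\bibitem{BR} S.~Bottaro, D.~Redigolo, arXiv:2305.01680.
\bibitem{pNRQCD} A.~Pineda, J.~Soto, arXiv:hep-ph/9707481.
N.~Brambilla, A.~Pineda, J.~Soto, A.~Vairo, arXiv:hep-ph/9907240.
\bibitem{BBQV} S.~Biondini, N.~Brambilla, G.~Qerimi, A.~Vairo, arXiv:2304.00113.
\bibitem{static} W.~Fischler, Nucl.\ Phys.\ B 129 (1977) 157. A.~Billoire, Phys.\ Lett.\ B 92 (1980) 343.
\bibitem{network} T.~Binder, A.~Filimonova, K.~Petraki, G.~White, arXiv:2112.00042. M.~Garny, J.~Heisig, arXiv:2112.01499.
\bibitem{lattice} `Temperature Dependence of Heavy Quark Diffusion from (2+1)-flavor Lattice QCD', arXiv:2506.11958, section~4.1.
\end{thebibliography}
\end{document}
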